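\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{subsection}
\numberwithin{table}{subsection}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\K}{\textup{(K)}}

\begin{document}

\title[K\"ulshammer's Question for Reductive Groups]
{\bf K\"ulshammer's Question for Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Algebraic groups, representations of finite groups, bad characteristic}

\begin{abstract}
In this paper we determine the reductive groups $G$ in characteristic $p$, connected or not, for which K\"ulshammer's question has a positive answer. The question is whether a homomorphism from a finite group to $G$ is determined, up to finitely many conjugacy classes, by its restriction to a Sylow $p$-subgroup. For simple $G$, it is shown that this holds exactly when $p$ is good or $(G,p)$ is $(B_2,2)$ or $(G_2,3)$. In particular, there are counterexamples in odd characteristic. We then turn to arbitrary linear algebraic groups. The answer is positive whenever $\dim G\leq p-3$, and for every prime $p$ it is negative for a solvable group of dimension $p^2-1$.
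\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $k$ be an algebraically closed field of characteristic $p>0$, let $\Gamma$ be a finite group, and let $P$ be a Sylow $p$-subgroup of $\Gamma$. There can be infinitely many $k\Gamma$-modules of a given dimension. However, each of them is a direct summand of the module induced from its restriction to $P$. By the Krull--Schmidt theorem, only finitely many of them have a given restriction.

In 1995, in connection with Donovan's conjecture, K\"ulshammer \cite{Kul} asked whether this remains true when $GL_n$ is replaced by a linear algebraic group $G$. We say that $G$ has \emph{property} \K{} if the restriction map
$$\Hom(\Gamma,G)/G\longrightarrow \Hom(P,G)/G$$
between sets of conjugacy classes has finite fibers for every finite group $\Gamma$.

\subsection{} The passage from $GL_n$ to other groups is familiar from the theory of nilpotent orbits. Richardson \cite{Ri1} observed that an invariant complement to $\Lie G$ in $\gl_n$ allows one to compare tangent spaces of orbits, so that $G$ inherits finiteness from $GL_n$. Jenkins and Nakano \cite{JN} used this principle to deduce the finiteness of odd nilpotent orbits for classical Lie superalgebras from the case of $\gl(m|n)$, and their paper was the starting point for ours. Slodowy \cite{Slo} was the first to apply the principle to K\"ulshammer's question. He proved \K{} for connected reductive groups in good characteristic.

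Property \K{} does not always hold. In an appendix to \cite{Slo}, Cram gave a counterexample with $G$ solvable of dimension $3$. Bate, Martin and R\"ohrle \cite{BMR} found one with $G$ simple of type $G_2$, and Uchiyama \cite{Uch} found further reductive examples. Lond and Martin \cite{LM} reformulated the problem through the cohomology of unipotent radicals and analyzed groups of rank two. To our knowledge, all the counterexamples in the literature have $p=2$, and the reductive groups with property \K{} have not been determined.

The aim of this paper is to determine them. A reductive group has property \K{} if and only if the following conditions hold for every simple factor $S$ of its identity component:
\begin{itemize}
\item the normalizer of $S$ induces no diagram automorphism of order $p$ on $S$;
\item $p$ is good for $S$, or $(S,p)$ is $(B_2,2)$ or $(G_2,3)$.
\end{itemize}
Thus \K{} fails for $F_4$, $E_6$, $E_7$ and $E_8$ when $p=3$, and for $E_8$ when $p=5$.

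In bad characteristic the tangent space argument cannot be applied to $G$ itself. We apply it to centralizers and normalizers of suitable subgroups, and we use a nonlinear form of it in unipotent groups of class two. The argument serves in both directions. It gives the positive results, and it carries a few basic counterexamples up to all the remaining groups.

\subsection{} The contents are as follows. Section~\ref{S:prelims} contains the tangent space criterion and some reductions. In Section~\ref{S:complements} we collect the finiteness statements that come from invariant complements. Section~\ref{S:ranktwo} proves \K{} for $(B_2,2)$ and $(G_2,3)$. That section adopts the cohomological viewpoint of \cite{LM} and overlaps with their study of rank two groups, but does not depend on it. Our main result, the classification stated above (Theorem~\ref{T:main}), is proved in Section~\ref{S:reductive}. The root group calculations that it needs are given in Section~\ref{S:appendix} (Appendix).

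In Section~\ref{S:linear} we return to the original setting of arbitrary linear algebraic groups. We prove that \K{} holds if $\dim G\leq p-3$ (Theorem~\ref{T:small}), and we construct a counterexample in every characteristic $p$ (Theorem~\ref{T:everyp}).

\section{Preliminaries}\label{S:prelims}

\subsection{Notation} Varieties and algebraic groups are reduced and are identified with their sets of $k$-points. The identity component of $G$ is $G^0$, and $\g=\Lie G$. A reductive group is not assumed to be connected. The bad primes are $2$ in types other than $A$, $3$ in the exceptional types, and $5$ in type $E_8$. All other primes are good.

Throughout, $\Gamma$ is a finite group, $P$ is a Sylow $p$-subgroup, and $m=[\Gamma:P]$. A \emph{class} of homomorphisms is an orbit under conjugation by the target group. For $\sigma\in\Hom(P,G)$ set
$$X_\sigma=\{\rho\in\Hom(\Gamma,G):\ \rho|_P=\sigma\}.$$
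Property \K{} says that every $X_\sigma$ meets only finitely many classes. Note that it depends only on the abstract group $G$.

\subsection{Tangent spaces}\label{SS:tangent} The following criterion underlies Richardson's argument (cf. \cite{Ri1}, \cite[Section 4]{JN}).

\begin{lemma}\label{L:tangent}
Let an algebraic group $H$ act on a variety $Y$, and let $y\in Y$. If the differential $\Lie H\to T_yY$ of the orbit map is surjective, then $H^0\cdot y$ is open in $Y$. If this holds for every $y$, then there are finitely many $H^0$-orbits, and each is open and closed.
\end{lemma}

\begin{proof}
The orbit $H^0\cdot y$ is smooth and locally closed, and it has the same tangent space as $Y$ at each of its points. Hence $Y$ is smooth of the same dimension along the orbit, and the orbit is open. The last assertion follows because $Y$ is quasi-compact.
\end{proof}

A homomorphism $\rho:\Gamma\to G$ makes $\g$ a $\Gamma$-module. The tangent space to $\Hom(\Gamma,G)$ at $\rho$ lies in the space of cocycles $Z^1(\Gamma,\g)$, and the differential of the orbit map sends $v\in\g$ to the coboundary $\gamma\mapsto v-\gamma v$. This gives Weil's rigidity theorem \cite{Wei}: \emph{if $\HH^1(\Gamma,\g)=0$, then $G^0\cdot\rho$ is open.} In particular, when $p\nmid|\Gamma|$ there are finitely many $G^0$-orbits on $\Hom(\Gamma,G)$, each open and closed.

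\subsection{Reductions} The next lemma will allow us to treat one simple factor at a time.

\begin{lemma}\label{L:reductions}
Let $G$ be a linear algebraic group.
\begin{itemize}
\item[(a)] Property \K{} passes to closed subgroups of finite index, to retracts, and to finite direct products.
\item[(b)] Let $Z$ be a closed normal subgroup such that $Z^0$ is a torus. Then $G$ has \K{} if and only if $G/Z$ has \K.
\item[(c)] If $G$ has \K, then so does the wreath product $G\wr \mathfrak{S}_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $H$ has finite index in $G$, then a $G$-orbit is a finite union of $H$-orbits. If $H$ is a retract of $G$, then homomorphisms into $H$ that are $G$-conjugate are $H$-conjugate. The statement about products is clear.

(b) We may assume that $Z$ is finite or a torus. Let $n=|\Gamma|$. If $Z$ is a torus, then it is divisible and its $n$-torsion subgroup $Z[n]$ is finite. For any action of $\Gamma$ and any $i>0$, the group $\HH^i(\Gamma,Z)$ is killed by $n$, so it is a quotient of $\HH^i(\Gamma,Z[n])$. Taking $i=1,2$ gives two facts, both of which are obvious when $Z$ is finite:
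\begin{itemize}
\item[(1)] the lifts to $G$ of a homomorphism $\Gamma\to G/Z$ lie in finitely many classes;
\item[(2)] every extension of $\Gamma$ by $Z$ has a finite subgroup that maps onto $\Gamma$ and whose order is bounded in terms of $n$ and $Z$.
\end{itemize}
By (1), if $G/Z$ has \K{} then so does $G$.

Conversely, assume that $G$ has \K, and suppose that $\bar\rho_1,\bar\rho_2,\dots$ are pairwise nonconjugate homomorphisms $\Gamma\to G/Z$ that agree on $P$. Apply (2) to the fiber products $\Gamma\times_{G/Z}G$. After passing to a subsequence, we obtain a single surjection of finite groups $\pi:\widetilde\Gamma\to\Gamma$ and lifts $\rho_i:\widetilde\Gamma\to G$ of $\bar\rho_i\pi$. Let $\widetilde P$ be a Sylow $p$-subgroup of $\widetilde\Gamma$ with image $P$. By (1), the restrictions $\rho_i|_{\widetilde P}$ lie in finitely many classes. Hence so do the $\rho_i$, which is a contradiction.

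(c) There are finitely many actions of $\Gamma$ on $\{1,\dots,n\}$, so we may fix the one induced by $\rho$. In each $\Gamma$-orbit choose a point $x$ such that the stabilizer $P_x$ is a Sylow $p$-subgroup of $\Gamma_x$. The $x$-th component of $\rho$ is a homomorphism $\rho_x:\Gamma_x\to G$. By Shapiro's lemma, the classes of the $\rho_x$ determine the $G^n$-orbit of $\rho$. Since $\rho|_P$ determines each $\rho_x|_{P_x}$, the result follows.
\end{proof}

\section{$G$-orbits on $\Hom(\Gamma,G)$: invariant complements}\label{S:complements}

\subsection{} We first recall Slodowy's argument \cite{Slo}, in a form that covers the disconnected groups we need.

\begin{proposition}\label{P:slodowy}
Suppose that $p\nmid |G/G^0|$, that $G^0$ is a closed subgroup of $GL_n$, and that $\gl_n=\g\oplus M$ for a $G^0$-stable subspace $M$. Then $G$ has \K.
\end{proposition}

\begin{proof}
Let $\sigma\in\Hom(P,G)$, so that $\sigma(P)\subseteq G^0$, and let $C=C_G(\sigma(P))$. The centralizer of $\sigma(P)$ in $GL_n$ is open in $\gl_n^P$. Hence the tangent space to $GL_n\cdot\sigma$ at $\sigma$ consists of coboundaries. A tangent vector to $G^0\cdot\sigma$ is therefore a coboundary of $\gl_n$ with values in $\g$. Projecting along $M$ shows that it is a coboundary of $\g$. Thus $\dim G^0\cdot\sigma\leq\dim\g-\dim\g^P$, and so $\Lie C=\g^P$.

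A tangent vector to $X_\sigma$ at $\rho$ is a cocycle $c:\Gamma\to\g$ that vanishes on $P$. It is constant on the cosets $\delta P$. Set $v=m^{-1}\sum_{\delta\in\Gamma/P}c(\delta)$. The cocycle identity gives $c(\gamma)=v-\gamma v$. In particular $v\in\g^P=\Lie C$, and Lemma~\ref{L:tangent} applies to the action of $C$ on $X_\sigma$.
\end{proof}

\begin{corollary}\label{C:good}
Let $S$ be a simple adjoint group and let $F$ be a group of diagram automorphisms of $S$. If $p$ is good for $S$ and $p\nmid|F|$, then $S\rtimes F$ has \K.
\end{corollary}

\begin{proof}
If $S$ is exceptional, or if $S$ has type $D_4$ and $p\geq5$, then the Killing form is nondegenerate, and we use the adjoint representation. In the other cases Lemma~\ref{L:reductions}(b) lets us replace $S\rtimes F$ by $GL_n$ or, with $p$ odd, by $GL_n\rtimes C_2$, $SO_n$, $O_n$ or $Sp_n$. Here we use the natural representation of the identity component, whose trace form is nondegenerate on $\g$ (cf. \cite[I.5.3]{SS}). In every case one can take $M=\g^\perp$ in Proposition~\ref{P:slodowy}.
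\end{proof}

\subsection{} For centralizers of linearly reductive subgroups, complements exist in every characteristic. The next lemma is a case of a theorem of Richardson \cite{Ri2}.

\begin{lemma}\label{L:centralizer}
Let $R\subseteq G$ be a torus or a finite subgroup of order prime to $p$, and let $H=C_G(R)$. Then $\Hom(\Gamma,H)/H\to\Hom(\Gamma,G)/G$ has finite fibers. Consequently:
\begin{itemize}
\item[(a)] if $G$ has \K, then $H$ has \K;
\item[(b)] if $H$ has \K{} and $\sigma\in\Hom(P,G)$, then the elements of $X_\sigma$ that can be conjugated into $H$ lie in finitely many classes.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho\in\Hom(\Gamma,H)$ and $C=C_G(\rho(\Gamma))$. The conjugate $g\rho g^{-1}$ takes values in $H$ exactly when $R$ fixes $gC\in G/C$. So we must show that $H$ has finitely many orbits on $Y=(G/C)^R$. Let $y\in Y$, and let $\mathfrak c$ be the Lie algebra of its stabilizer in $G$. Then $T_yY\subseteq(\g/\mathfrak c)^R$. Since $\mathfrak c$ has an $R$-stable complement in $\g$, the space $(\g/\mathfrak c)^R$ is the image of $\g^R=\Lie H$. Now apply Lemma~\ref{L:tangent}.

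Part (a) follows from the finiteness of the fibers for $\Gamma$, and part (b) from the finiteness of the fibers for $P$.
\end{proof}

\subsection{} Homomorphisms whose image has a normal Sylow $p$-subgroup cause no difficulty.

\begin{lemma}\label{L:normal}
For any $G$ and $\sigma$, the elements $\rho\in X_\sigma$ such that $\sigma(P)$ is normal in $\rho(\Gamma)$ lie in finitely many classes.
\end{lemma}

\begin{proof}
Such a $\rho$ induces a homomorphism $\Gamma\to N_G(\sigma(P))/\sigma(P)$, which factors through the largest quotient of $\Gamma$ of order prime to $p$. By Section~\ref{SS:tangent} these homomorphisms lie in finitely many classes. Each has finitely many lifts, because $\sigma(P)$ is finite.
\end{proof}

\subsection{} The averaging in the proof of Proposition~\ref{P:slodowy} can sometimes be carried out in the group itself. For this we use Baer's addition on a group of class two \cite{Bae}.

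\begin{lemma}\label{L:classtwo}
Let $p$ be odd, and let $U$ be a normal unipotent subgroup of class at most two in an algebraic group $Q$. If $\rho,\rho':\Gamma\to Q$ agree on $P$ and agree modulo $U$, then they are $U$-conjugate.
\end{lemma}

\begin{proof}
The operation $x+y=xy[y,x]^{1/2}$ makes $U$ an abelian group of $p$-power exponent, and $xy=x+y+\frac12[x,y]$. Commutators are biadditive. Hence automorphisms of $U$ are additive and left translations are affine. It follows that
$$\gamma*x=\rho'(\gamma)\,x\,\rho(\gamma)^{-1}$$
is an affine action of $\Gamma$ on $U$. The identity element is fixed by $P$, so its orbit has cardinality prime to $p$. The barycenter of this orbit is fixed by $\Gamma$, and therefore conjugates $\rho$ to $\rho'$.
\end{proof}

\section{$G$-orbits on $\Hom(\Gamma,G)$: $B_2$ and $G_2$ cases}\label{S:ranktwo}

\subsection{} In this section we treat the two simple groups for which \K{} survives at a bad prime.

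\begin{theorem}\label{T:ranktwo}
Let $G=Sp_4$ with $p=2$, or let $G=G_2$ with $p=3$. Then $G$ has \K.
\end{theorem}

The proof uses the following known results.
\begin{itemize}
\item For $G$ reductive, $\Hom(\Gamma,G)$ contains finitely many closed classes \cite[Theorem 1.2]{Mar}.
\item For a finite $p$-subgroup $N$ of a connected reductive group $G$, there is a parabolic subgroup $Q_N$ with $N\subseteq R_u(Q_N)$ and $N_G(N)\subseteq Q_N$ \cite{BT}.
\item By Dickson's classification \cite[II.8.27]{Hup}, a finite irreducible subgroup of $SL_2$ has even order. If $p=2$, it is dihedral of twice odd order, or conjugate to $SL_2(2^r)$ with $r\geq2$.
\item For $r\geq 2$, the first cohomology of $SL_2(2^r)$ with coefficients in its natural module is one-dimensional \cite{CPS}.
\end{itemize}

\subsection{Proof of Theorem~\ref{T:ranktwo}} Fix $\Gamma$ and $\sigma$. We divide $X_\sigma$ into finitely many subsets and show that each meets finitely many classes.

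\subsubsection{} If $\rho(\Gamma)$ lies in no proper parabolic subgroup, then the class of $\rho$ is closed by the Hilbert--Mumford criterion. There are finitely many such classes. In view of Lemma~\ref{L:normal}, we may therefore assume that $\rho(\Gamma)$ lies in a maximal parabolic subgroup $Q_\rho$ and has no normal Sylow $p$-subgroup. The Levi quotient of $Q_\rho$ is $GL_2$. The induced homomorphism $\bar\rho:\Gamma\to GL_2$ is then irreducible, and its image has order divisible by $p$.

\subsubsection{} The exceptional isogeny of $G$ is an automorphism of the abstract group, and it interchanges the two classes of maximal parabolic subgroups \cite[\S10]{St}. Since $\sigma$ is arbitrary, it suffices to treat one class. We take $Q=LU$ to be the stabilizer of a Lagrangian plane if $G=Sp_4$, and the normalizer of a long root subgroup if $G=G_2$. Here $U=R_u(Q)$ and $L=GL(W)$ with $\dim W=2$. In both cases $Q$ has a one-dimensional normal subgroup $U_0\subseteq U$ that is centralized by $U$ and by $SL(W)$. Write $W^{(p)}$ for the Frobenius twist of $W$.
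\begin{itemize}
\item For $Sp_4$, the group $U$ is the $L$-module of symmetric tensors in $W\otimes W$, and $U/U_0\cong W^{(2)}$.
\item For $G_2$, one has $U_0=[U,U]$. The $L$-module $U/U_0$ has composition factors $W$ and $W^{(3)}$, up to twists by characters.
\end{itemize}

\subsubsection{} The group $N=\rho(\Gamma)\cap R_u(Q_\rho)$ is a normal $p$-subgroup of $\rho(\Gamma)$, so it lies in $\sigma(P)$. There are thus finitely many possibilities for $N$ and for the conjugation action of $\Gamma$ on $N$. We fix both.

Suppose that $N\neq1$. We claim that $Q_\rho=Q_N$. The image of $Q_N\cap Q_\rho$ in the Levi quotient of $Q_\rho$ is a parabolic subgroup containing $\bar\rho(\Gamma)$, so it is the whole quotient. Choosing a maximal torus in $Q_N\cap Q_\rho$, we see that $Q_N$ contains a Levi subgroup of $Q_\rho$. As $Q_N\neq G$, it is equal or opposite to $Q_\rho$. Both unipotent radicals contain $N$, which proves the claim. After conjugating $\sigma$, we may therefore assume that $Q_\rho=Q$ for all $\rho$ under consideration.

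When $N=1$ we conjugate each $\rho$ separately into $Q$. This preserves the class of $\rho|_P$, which is all that will be used in that case.

\subsubsection{} Let $G=G_2$ and $N\subseteq U_0$, possibly with $N=1$. The elements of order $3$ in $\bar\rho(\Gamma)$ generate a nontrivial normal subgroup contained in $SL(W)$. If this subgroup stabilized a line, that line would be its space of fixed vectors and would be stable under $\bar\rho(\Gamma)$. So the subgroup is irreducible. It has even order, and hence contains $-1$.

The preimage of $\{\pm1\}$ in $\rho(\Gamma)$ is a normal subgroup $N\langle t\rangle$, where $t$ is an involution. Since $t$ centralizes $U_0$, this subgroup is $N\times\langle t\rangle$. Thus $t$ is its only involution, and $\rho(\Gamma)\subseteq C_G(t)$. All involutions of $G$ are conjugate, and $C_G(t)\cong SO_4$ has \K{} by Proposition~\ref{P:slodowy}. Lemma~\ref{L:centralizer}(b) completes this case.

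\subsubsection{} Let $G=G_2$ and $N\not\subseteq U_0$. Choose $U\supset U'\supset U_0$ so that $U'/U_0$ is a simple $L$-submodule. Set $E=U/U'$ if $N\not\subseteq U'$, and $E=U'/U_0$ otherwise. The image of $N$ in $E$ is nonzero and $\Gamma$-stable. It spans $E$, because $\Gamma$ acts irreducibly on $E$. Therefore the action of $\Gamma$ on $N$ determines its action on $E$, and this determines $\bar\rho$ up to a character $\Gamma\to k^\times$. So there are finitely many possibilities for the homomorphism $\bar\rho$ itself. By Lemma~\ref{L:classtwo}, each accounts for at most one class.

\subsubsection{} Let $G=Sp_4$ and $N=1$. Since $\Gamma$ has finitely many irreducible representations, we may fix $\bar\rho$. Let $\bar\Gamma$ be its image. Then $\rho$ factors through $\bar\Gamma$, and is given up to $U$-conjugacy by an element of $\HH^1(\bar\Gamma,U)$. The center of $L$ acts on this space through all nonzero scalars. It is therefore enough to show that $\dim\HH^1(\bar\Gamma,U)\leq1$.

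If $\bar\Gamma$ contains a scalar $\lambda\neq1$, then $\lambda$ acts on $U$ by $\lambda^2\neq1$ and the cohomology vanishes. Otherwise $\bar\Gamma$ projects injectively to the second factor of $GL(W)=k^\times\times SL(W)$, so it is one of Dickson's groups. These have no nontrivial homomorphisms to $k^\times$, and so $\bar\Gamma\subseteq SL(W)$. If $\bar\Gamma$ is dihedral, the fixed space of its rotation subgroup on $U$ is $U_0$, and $\HH^1(\bar\Gamma,U)=\HH^1(C_2,U_0)\cong k$. If $\bar\Gamma=SL_2(2^r)$ with $r\geq2$, then $\HH^1(\bar\Gamma,U_0)=0$ and $\HH^1(\bar\Gamma,U/U_0)\cong k$.

\subsubsection{} Finally, let $G=Sp_4$ and $N\neq1$. It suffices to show that two of our homomorphisms $\rho,\rho':\Gamma\to Q$ are conjugate whenever $g\bar\rho'g^{-1}=\bar\rho$ for some $g\in L$. Such a $g$ centralizes the nontrivial unipotent group $\bar\rho(P)$. After multiplying $g$ by a scalar we may assume that it is unipotent, so $g^2=1$.

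Write $\rho=c\bar\rho$ and $g\rho'g^{-1}=c'\bar\rho$ with $c,c'\in Z^1(\Gamma,U)$. On $P$ we have $c'=g\cdot c$. Applying corestriction gives
$$[c']=\theta[c]\ \text{ in }\HH^1(\Gamma,U),\qquad\text{where}\quad
\theta=\frac1m\sum_{\delta\in\Gamma/P}\bar\rho(\delta)\,g\,\bar\rho(\delta)^{-1}\in\operatorname{End}_\Gamma(U).$$
The operator $\theta$ is the identity on $U_0$. By Schur's lemma it acts on $U/U_0$ by a scalar $\mu$. Let $\bar c\in\HH^1(\Gamma,U/U_0)$ be the image of $[c]$.

If $\bar c=0$, then $[c]$ comes from $\HH^1(\Gamma,U_0)$, and so $\theta[c]=[c]$. If $\bar c\neq0$, then its restriction to $P$ is nonzero and is an eigenvector of $g$ with eigenvalue $\mu$. Hence $\mu=1$. Now $\theta-1$ induces a $\Gamma$-homomorphism $U/U_0\to U_0$, which must be zero. In both cases $[c']=[c]$, so $\rho$ and $\rho'$ are conjugate. This proves Theorem~\ref{T:ranktwo}. \qed

\section{$G$-orbits on $\Hom(\Gamma,G)$: general reductive case}\label{S:reductive}

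\subsection{}\label{SS:data} We now describe a source of infinite families. It extends to odd $p$ the construction of \cite{BMR}.

Let $G$ be reductive with maximal torus $T$. Suppose that $T$ lies in a Levi subgroup $T'A$ of $G^0$ with connected center $T'$ and with derived group $A$ of type $A_{p-1}$. The central isogeny $\iota:SL_p\to A$ is bijective, and $A$ has trivial center. For $a\in k$ set
$$j_a=\iota(1+E_{12}+\dots+E_{p-2,p-1}+aE_{p-1,p}),\qquad z=\iota(1+E_{1p}).$$
For $p=2$ this means that $j_a=\iota(1+aE_{12})$. The elements $j_a$ and $z$ commute, and $j_a^p=z^p=1$. As matrices they satisfy
\begin{equation}\label{E:invariant}
(j_a-1)^{p-1}=a(z-1).
\end{equation}

\begin{proposition}\label{P:criterion}
Suppose that $h\in N_G(T)$ has order $p$ and centralizes $A$, and that the elements $hj_a$, $a\in k$, are all conjugate under $C_G(z)$. Then \K{} fails for $G$, and it fails for a metabelian group $\Gamma$ with $P\cong C_p\times C_p$.
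\end{proposition}

\begin{proof}
Choose a prime $\ell\neq p$ so large that every root that is nontrivial on $T'$ is nontrivial on the $\ell$-torsion subgroup $T'[\ell]$. Then $C_G(T'[\ell])^0=T'A$. The element $h$ normalizes $T'$. Let
$$\Gamma=(T'[\ell]\rtimes\langle s\rangle)\times\langle s'\rangle,\qquad P=\langle s,s'\rangle,$$
where $s$ and $s'$ have order $p$ and $s$ acts as $h$. Define $\rho_a:\Gamma\to G$ to be the inclusion on $T'[\ell]$, with $\rho_a(s)=hj_a$ and $\rho_a(s')=z$. By hypothesis, the restrictions $\rho_a|_P$ are all conjugate.

An element that conjugates $\rho_a$ to $\rho_b$ lies in $C_G(T'[\ell])$, which contains $T'A$ with finite index. It therefore suffices to show that the $\rho_a$ lie in distinct $T'A$-orbits. Suppose that $tg$ conjugates $\rho_a$ to $\rho_b$, with $t\in T'$ and $g\in A$. Both $t$ and $h$ act trivially on $A$, and $A$ has trivial center. Comparing the induced automorphisms of $A$, we find that $g$ conjugates $(j_a,z)$ to $(j_b,z)$. By (\ref{E:invariant}), $a=b$.
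\end{proof}

\subsection{} We write $S.d$ for the extension of a simple adjoint group $S$ by a diagram automorphism of order $d$. The following proposition is verified case by case in Section~\ref{S:appendix} (Appendix).

\begin{proposition}\label{P:basic}
A subgroup $A$ and an element $h$ as in Proposition~\ref{P:criterion} exist in the following cases:
\begin{itemize}
\item[(a)] $p=2$ and $G$ is $A_n.2$ with $n\geq2$, or is adjoint of type $G_2$, $B_3$ or $D_4$;
\item[(b)] $p=3$ and $G$ is $D_4.3$ or $F_4$;
\item[(c)] $p=5$ and $G$ is $E_8$.
\end{itemize}
\end{proposition}

\subsection{} We can now prove the classification. For a simple factor $S$ of $G^0$, let $F_S$ be the group of automorphisms of the Dynkin diagram of $S$ induced by $N_G(S)$.

\begin{theorem}\label{T:main}
Let $G$ be a reductive group in characteristic $p$, not necessarily connected. Then $G$ has \K{} if and only if, for every simple factor $S$ of $G^0$,
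\begin{itemize}
\item[(a)] $p$ does not divide $|F_S|$, and
\item[(b)] $p$ is good for $S$, or $(S,p)$ is $(B_2,2)$ or $(G_2,3)$.
\end{itemize}
\end{theorem}

\begin{proof}
The group $G$ acts on the adjoint group of $G^0$, and the identity component of the kernel is a torus. By Lemma~\ref{L:reductions}(b) we may replace $G$ by its image. Thus $G=G^0\rtimes F$, where $G^0$ is a direct product of simple adjoint groups and $F$ is a group of diagram automorphisms preserving a pinning.

Assume (a) and (b). Each $S\rtimes F_S$ has \K{} by Corollary~\ref{C:good} and Theorem~\ref{T:ranktwo}; note that $F_S=1$ in types $B_2$ and $G_2$. Identify the simple factors in each $F$-orbit with one another by elements of $F$. This embeds $G$, with finite index, in a direct product of groups $(S\rtimes F_S)\wr\mathfrak S_n$, one for each orbit. By Lemma~\ref{L:reductions}(a) and (c), $G$ has \K.

Conversely, assume that $G$ has \K, and let $F'$ be the stabilizer in $F$ of a simple factor $S$. Property \K{} passes to the subgroup $G^0\rtimes F'$ of finite index, then to its retract $S\rtimes F'$, and then to the quotient $S\rtimes F_S$. Hence $S$ has \K, and so does $S.p$ if $p$ divides $|F_S|$.

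By Lemmas~\ref{L:centralizer}(a) and \ref{L:reductions}, every simple factor of a Levi subgroup of $S$ also has \K. We compare this with Propositions~\ref{P:criterion} and \ref{P:basic}.
\begin{itemize}
\item Let $p=2$. Type $G_2$ is excluded. Types $B_n$ ($n\geq3$) and $F_4$ are excluded by a Levi subgroup of type $B_3$. Types $D_n$ ($n\geq4$), $E_6$, $E_7$ and $E_8$ are excluded by a Levi subgroup of type $D_4$. Type $C_n$ ($n\geq3$) is excluded because $Sp_{2n}\cong SO_{2n+1}$ as abstract groups.
\item Let $p=3$. Type $F_4$ is excluded. It has index two in the centralizer of the diagram automorphism in $E_6.2$. By Lemma~\ref{L:centralizer}, infinitely many classes of homomorphisms into $F_4$ give infinitely many classes in $E_6$. This excludes $E_6$, and hence $E_7$ and $E_8$.
\item Let $p=5$. Type $E_8$ is excluded.
\end{itemize}
This proves (b). Given (b), the only ways in which $p$ can divide $|F_S|$ are $(A_n,2)$ with $n\geq2$ and $(D_4,3)$. Both are excluded by Proposition~\ref{P:basic}, which proves (a).
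\end{proof}

The theorem concerns all finite groups $\Gamma$ at once. When \K{} fails for $G$, we do not determine all the groups $\Gamma$ for which it fails.

\section{Arbitrary Linear Algebraic Groups}\label{S:linear}

\subsection{} For groups that are not reductive, orbit maps can be inseparable however large $p$ is, so the proof of Proposition~\ref{P:slodowy} does not apply. We instead pass to normalizers until the tangent space criterion becomes available.

We need the following theorem of Guralnick \cite{Gur}, which depends on the classification of finite simple groups: \emph{if a finite group has no nontrivial normal $p$-subgroup, then each of its faithful modules of dimension at most $p-2$ is semisimple.} For such a group, $\HH^1$ vanishes on every faithful module $V$ with $\dim V\leq p-3$, since any extension of $k$ by $V$ splits.

\begin{theorem}\label{T:small}
Every linear algebraic group $G$ with $\dim G\leq p-3$ has \K.
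\end{theorem}

\begin{proof}
We use induction on $\dim G$, the case of finite groups being trivial. Let $Y$ be an irreducible component of $X_\sigma$, and let $\rho\in Y$. By quasi-compactness, it suffices to find a neighborhood of $\rho$ in $Y$ that meets finitely many classes. Let $\bar\Gamma\subseteq GL(\g)$ be the image of $\operatorname{Ad}\circ\rho$. Let $N\subseteq\Gamma$ be the preimage of the largest normal $p$-subgroup of $\bar\Gamma$.

We claim that every $\rho'\in Y$ agrees with $\rho$ on $N$. Let $\gamma\in N$ have order prime to $p$. The semisimple element $\rho(\gamma)$ acts trivially on $\g$, so it centralizes $G^0$. The $G^0$-orbits on $\Hom(\langle\gamma\rangle,G)$ are open and closed, and $Y$ is connected. Hence $\rho'(\gamma)=\rho(\gamma)$. The claim follows, because $N$ is generated by such elements $\gamma$ together with its Sylow subgroup $N\cap P$.

Consequently every element of $Y$ takes values in $G'=N_G(\rho(N))$. If $\dim G'<\dim G$, then $Y$ meets finitely many classes by induction. Otherwise $G^0$ normalizes the finite group $\rho(N)$, and so centralizes it. Then $N$ acts trivially on $\g$, so $\bar\Gamma=\Gamma/N$ has no nontrivial normal $p$-subgroup. By Guralnick's theorem, $\HH^1(\bar\Gamma,\g)=0$.

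The group $G''=G'/\rho(N)$ has Lie algebra $\g$, and the claim gives a morphism $Y\to\Hom(\bar\Gamma,G'')$. By Section~\ref{SS:tangent}, the class of the image of $\rho$ is open. Its preimage is a neighborhood of $\rho$ in $Y$. This neighborhood meets finitely many classes, since a homomorphism to $G''$ has finitely many lifts to $G'$.
\end{proof}

\subsection{} Some bound on the dimension is needed for every $p$. For $p=2$ the construction below allows $\Gamma=\mathfrak S_3$ and has $\dim G=3$, as in Cram's example.

\begin{theorem}\label{T:everyp}
For every prime $p$ there is a solvable linear algebraic group $G$ of dimension $p^2-1$ for which \K{} fails. It fails for a metabelian group $\Gamma$ with $P\cong C_p$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the ring of $p\times p$ matrices over $k[t]$ that are upper triangular modulo $t$, and set
$$\Pi=E_{12}+\dots+E_{p-1,p}+tE_{p1}.$$
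Then $\Pi^p=t$, and each element of $\mathcal A$ is uniquely a sum $\sum_{i\geq0}D_i\Pi^i$ with constant diagonal matrices $D_i$. Conjugation by $\Pi$ is an automorphism $s$ of $\mathcal A$ of order $p$. It permutes the entries of each $D_i$ cyclically.

The elements $1+D_1\Pi+\dots+D_p\Pi^p$ of $\mathcal A/\Pi^{p+1}\mathcal A$ form a unipotent group $\widetilde U$ of dimension $p^2$. Since $\Pi^{p+1}=t\Pi$ and the elements of $\Pi\mathcal A$ have trace divisible by $t$, the determinant modulo $t^2$ is well defined on $\widetilde U$. Writing $\det x\equiv1+\nu(x)t$ gives a homomorphism $\nu:\widetilde U\to k$. The element $d_a=1+atE_{11}$ has $\nu(d_a)=a$. Thus $U=\ker\nu$ has dimension $p^2-1$.

Let $\ell\neq p$ be an odd prime, and let $R$ be the $\ell$-torsion subgroup of the diagonal torus of $SL_p$. The group $\Gamma=R\rtimes\langle s\rangle$ acts on $\widetilde U$ and preserves $\nu$. Set $P=\langle s\rangle$ and $G=U\rtimes\Gamma$. Since $G$ is normal in $\widetilde U\rtimes\Gamma$, the formula $\rho_a(\gamma)=d_a\gamma d_a^{-1}$ defines homomorphisms $\rho_a:\Gamma\to G$. For a subgroup $\Delta\subseteq\Gamma$, the restrictions of $\rho_a$ and $\rho_b$ to $\Delta$ are $U$-conjugate if and only if
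$$a-b\in\nu(\widetilde U^{\Delta}).$$

For $c\in k$, the element $1+c\Pi$ is fixed by $P$, and $\nu(1+c\Pi)=c^p$. So all the restrictions $\rho_a|_P$ are conjugate. On the other hand, an element of $\widetilde U$ fixed by $R$ has $D_1=\dots=D_{p-1}=0$. If it is also fixed by $s$, then $D_p$ is scalar and has trace zero. Hence $\nu(\widetilde U^\Gamma)=0$, and the $\rho_a$ lie in distinct $U$-orbits. As $U$ has finite index in $G$, they lie in infinitely many classes.
\end{proof}

Together, the two theorems show that the least dimension of a counterexample in characteristic $p$ lies between $p-2$ and $p^2-1$. We do not know its exact value.

\section{Appendix: Construction of the Elements $h$}\label{S:appendix}

\subsection{} We prove Proposition~\ref{P:basic}. Fix a maximal torus $T$ and a system of positive roots, with highest root $\omega$. Write $U_\gamma=\{x_\gamma(b):b\in k\}$ for the root subgroups. The subgroups $A$ and elements $h$ are listed in Table~\ref{table:h}; the roots $\beta$ and $\eta$ are defined below.

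\begin{table}[ht]
\centering
\caption{The data for Proposition~\ref{P:criterion}}\label{table:h}
\begin{tabular}{c c c c}
$p$ & $G$ & simple roots of $A$ & $h$\\[0.5ex]
\hline
$2$ & $A_n.2$, $G_2$, $B_3$, $D_4$ & $\omega$ & $-s_\omega$\\
$3$ & $D_4.3$, $F_4$ & $\beta,\ \eta$ & triality\\
$5$ & $E_8$ & $\alpha_8,\ \alpha_7,\ \alpha_6,\ \eta$ & a $5$-cycle in the centralizer of $A$\\
\hline
\end{tabular}
\end{table}

In each case every root in the rational span of the roots of $A$ is a root of $A$. So $A$ is the derived group of a Levi subgroup. We choose $\iota$ so that $E_{12},\dots,E_{p-1,p}$ correspond to the listed roots in order. Then $z\in U_\omega$, and $z$ is centralized by all positive root subgroups. It therefore suffices to conjugate $hj_0$ to $hj_a$ by products of positive root elements.

\subsection{The case $p=2$} This is the calculation made for $G_2$ in \cite{BMR}; see also \cite{Uch}. In characteristic $2$ the signs in the Chevalley relations disappear. Hence each automorphism $w$ of the root system acts on $G^0$ by $x_\gamma(b)\mapsto x_{w\gamma}(b)$, and this action is inner when $w$ lies in the Weyl group.

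Let $h$ be the involution defined by $-s_\omega$, where $s_\omega$ is the reflection in $\omega$. It belongs to $G$ in each of our cases, and it centralizes $A$. Choose a long root $\gamma$ with $\langle\gamma,\omega^\vee\rangle=1$. Then $h$ interchanges the positive roots $\gamma$ and $\omega-\gamma$. For $y=x_\gamma(b)x_{\omega-\gamma}(b)$ we obtain
$$hyh^{-1}=x_{\omega-\gamma}(b)x_\gamma(b)=y\,x_\omega(b^2).$$
Thus $y^{-1}hy=h\,x_\omega(b^2)$. As $b$ varies, these are all the elements $hj_a$.

\subsection{The case $p=3$} First let $G=D_4.3$. Let $\beta$ be the central simple root and let $\alpha_1,\alpha_2,\alpha_3$ be the others. Put $\eta=\beta+\alpha_1+\alpha_2+\alpha_3$, so that $\omega=\beta+\eta$. Let $h$ be the triality automorphism that preserves the pinning. It acts on $U_{\pm\beta}$ and $U_{\pm\eta}$ by cube roots of unity, so it centralizes $A$.

Let $V$ be the group generated by the $U_\gamma$ for the positive roots $\gamma$ that involve $\beta$. Then $\bar V=V/U_\omega$ is a vector space with a basis $e_\gamma$ indexed by the eight roots $\gamma=\beta+\sum_{i\in I}\alpha_i$, $I\subseteq\{1,2,3\}$. We scale $e_\beta$ and $e_\eta$ so that $j_a$ has image $e_\beta+ae_\eta$. The element $h$ permutes the other six root lines in two cycles of length three, so they span a free $k\langle h\rangle$-module $\bar V'$.

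The element $y=x_{\alpha_1}(b)x_{\alpha_2}(b)x_{\alpha_3}(b)$ commutes with $h$, and
$$y\cdot e_\beta=e_\beta+ae_\eta+v,$$
where $v\in\bar V'$ and $a$ is a fixed nonzero multiple of $b^3$. The vector $v$ is fixed by $h$. Since $\bar V'$ is free, $v\in(h^{-1}-1)\bar V$. Now, for $x\in V$, conjugating $hx$ by $w\in V$ adds $(h^{-1}-1)\bar w$ to the image of $x$ in $\bar V$. Therefore $y(hj_0)y^{-1}$ is $V$-conjugate to an element of $hj_aU_\omega$. This coset is a single orbit under conjugation by $U_\eta$. As $b$ varies, $a$ takes every value in $k$, and the case $D_4.3$ follows.

In $F_4$, the long root subgroups generate a subgroup $D$ of type $D_4$. Its normalizer maps onto $\Aut(D)$, and the kernel is the center of $D$, which is a $2$-group. Hence triality lifts to an element $h\in N_G(T)$ of order $3$. The calculation above takes place in $D\langle h\rangle$ without change.

\subsection{The case $p=5$} Number the simple roots of $E_8$ as in Bourbaki. The \emph{level} of a root is its coefficient of $\alpha_5$, and $\omega$ has level $5$. Put $\eta=\omega-\alpha_6-\alpha_7-\alpha_8$. The subgroup $H$ of type $A_4$ with simple roots $\alpha_1,\alpha_3,\alpha_4,\alpha_2$ centralizes $A$, and $T'$ is a maximal torus of $H$. Let $h\in H$ be the image of a cyclic permutation matrix in $SL_5$. It has order $5$ and acts on $T'$ as a Coxeter element. In characteristic $5$ this matrix is a single Jordan block, so $h$ is regular unipotent in $H$.

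Let $L$ be the Levi subgroup whose roots are those of level zero, and let $U^+$ and $U^-$ be the two corresponding unipotent radicals. For $i>0$, let $U_i$ be generated by the root subgroups of level at least $i$. Then $\dim U^+=104$ and $\dim U_5=4$. The group $U_5$ is central in $U^+$, and $j_a\in j_0U_5$.

The element $u=hj_0$ has order $5$ and is regular unipotent in $L$, which has type $A_4A_3$. Hence $\dim C_L(u)=8$. We use one entry from the classification of unipotent classes: in characteristic $5$, as in characteristic zero, the class $A_4A_3$ of $E_8$ satisfies
\begin{equation}\label{E:48}
\dim C_G(u)=48
\end{equation}
(see \cite{Miz} or \cite[Table 22.1.1]{LS}).

For $1\leq i\leq4$, the $L$-module $U_i/U_{i+1}$ has no zero weight for $T'$, since $C_G(T')=T'A$ and the roots of $A$ have levels $0$ and $\pm5$. A Coxeter element fixes no nonzero weight. So $u$ permutes the $T'$-weight spaces freely, and $U_i/U_{i+1}$ is a free $k\langle u\rangle$-module. Its first cohomology vanishes, and its fixed space has one fifth of its dimension. Fixed points can therefore be lifted one level at a time, which gives
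$$\dim\,(U^+/U_5)^u=100/5=20.$$

Let $Y\subseteq U^+$ be the preimage of $(U^+/U_5)^u$. It has dimension $24$, and it acts by conjugation on the four-dimensional coset $uU_5$. The stabilizer of $u$ is $C_{U^+}(u)$, so $\dim C_{U^+}(u)\geq20$. The same argument gives $\dim C_{U^-}(u)\geq20$. The multiplication map
$$C_{U^-}(u)\times C_L(u)\times C_{U^+}(u)\longrightarrow C_G(u)$$
is injective, so (\ref{E:48}) forces $\dim C_{U^+}(u)=20$. The $Y$-orbit of $u$ thus has dimension $4$. Orbits of unipotent groups on affine varieties are closed, so this orbit is all of $uU_5$. In particular it contains every $hj_a$. This completes the proof of Proposition~\ref{P:basic}. \qed

\begin{thebibliography}{BMR}

\bibitem[Bae]{Bae} R. Baer, Groups with abelian central quotient group, \emph{Trans. Amer. Math. Soc.} \textbf{44} (1938), 357--386.

\bibitem[BMR]{BMR} M. Bate, B. Martin, G. R\"ohrle, On a question of K\"ulshammer for representations of finite groups in reductive groups, \emph{Israel J. Math.} \textbf{214} (2016), 463--470.

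\bibitem[BT]{BT} A. Borel, J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, \emph{Invent. Math.} \textbf{12} (1971), 95--104.

\bibitem[CPS]{CPS} E. Cline, B. Parshall, L. Scott, Cohomology of finite groups of Lie type I, \emph{Publ. Math. IH\'ES} \textbf{45} (1975), 169--191.

\bibitem[Gur]{Gur} R. M. Guralnick, Small representations are completely reducible, \emph{J. Algebra} \textbf{220} (1999), 531--541.

\bibitem[Hup]{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[JN]{JN} L. A. Jenkins, D. K. Nakano, The nilpotent cone for classical Lie superalgebras, \emph{Proc. Amer. Math. Soc.} \textbf{149} (2021), 5065--5080.

\bibitem[Kul]{Kul} B. K\"ulshammer, Donovan's conjecture, crossed products and algebraic group actions, \emph{Israel J. Math.} \textbf{92} (1995), 295--306.

\bibitem[LS]{LS} M. W. Liebeck, G. M. Seitz, \emph{Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras}, Math. Surveys Monogr. 180, Amer. Math. Soc., 2012.

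\bibitem[LM]{LM} D. Lond, B. Martin, On a question of K\"ulshammer for homomorphisms of algebraic groups, \emph{J. Algebra} \textbf{497} (2018), 164--198.

\bibitem[Mar]{Mar} B. Martin, Reductive subgroups of reductive groups in nonzero characteristic, \emph{J. Algebra} \textbf{262} (2003), 265--286.

\bibitem[Miz]{Miz} K. Mizuno, The conjugate classes of unipotent elements of the Chevalley groups $E_7$ and $E_8$, \emph{Tokyo J. Math.} \textbf{3} (1980), 391--461.

\bibitem[Ri1]{Ri1} R. W. Richardson, Conjugacy classes in Lie algebras and algebraic groups, \emph{Ann. of Math.} \textbf{86} (1967), 1--15.

\bibitem[Ri2]{Ri2} R. W. Richardson, On orbits of algebraic groups and Lie groups, \emph{Bull. Austral. Math. Soc.} \textbf{25} (1982), 1--28.

\bibitem[Slo]{Slo} P. Slodowy, Two notes on a finiteness problem in the representation theory of finite groups (with an appendix by G.-M. Cram), in \emph{Algebraic Groups and Lie Groups}, Austral. Math. Soc. Lect. Ser. 9, Cambridge Univ. Press, 1997, 331--348.

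\bibitem[SS]{SS} T. A. Springer, R. Steinberg, Conjugacy classes, in \emph{Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\bibitem[St]{St} R. Steinberg, \emph{Lectures on Chevalley Groups}, Yale University, 1968.

\bibitem[Uch]{Uch} T. Uchiyama, Non-separability and complete reducibility: $E_n$ examples with an application to a question of K\"ulshammer, \emph{J. Group Theory} \textbf{20} (2017), 925--944.

\bibitem[Wei]{Wei} A. Weil, Remarks on the cohomology of groups, \emph{Ann. of Math.} \textbf{80} (1964), 149--157.

\end{thebibliography}

\end{document}
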